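# The Bohr–Sommerfeld rule for the non-self-adjoint Zakharov–Shabat operator by one contour integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujiié, Hatzizisis and Kamvissis proved an exact Bohr–Sommerfeld condition for the non-self-adjoint Dirac operator with analytic potential $Ae^{iS/\epsilon}$. We give a short proof that uses no WKB series, connection formulas or special functions. Its only asymptotic input is an elementary estimate for a Riccati equation. The same estimate gives their condition at a bifurcation point, their norming constants, and a corrected condition at the endpoint of a spectral arc.

## 1. The theorem

Let $A$ and $S$ be real on $\mathbb R$ and holomorphic in a simply connected domain $\Omega\supset\mathbb R$. Assume that $A\in L^1(\mathbb R)$ and that $A,S'\to0$ at $\pm\infty$. Consider

$$
\mathfrak D_\epsilon=\begin{pmatrix} i\epsilon\,\partial_x&-iAe^{iS/\epsilon}\\ -iAe^{-iS/\epsilon}&-i\epsilon\,\partial_x\end{pmatrix}.
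$$

The substitution $u_1=e^{iS/2\epsilon}(v_1+v_2)$, $u_2=e^{-iS/2\epsilon}(v_2-v_1)$ turns $\mathfrak D_\epsilon u=\lambda u$ into

$$
\epsilon v_1'=av_2,\qquad \epsilon v_2'=bv_1, \tag{1}
$$

where

$$
a=-i(\lambda+\tfrac12S')+A,\qquad b=-i(\lambda+\tfrac12S')-A.
$$

Put $V=ab=-(\lambda+\frac12S')^2-A^2$. In the notation of [FHK], $a=ig_+$, $b=-ig_-$ and $V=V_0$.

The zeros of $V$ are the *turning points*. For a simple turning point $\tau$, put $\sigma(\tau)=1$ if $a(\tau)=0$ and $\sigma(\tau)=-1$ if $b(\tau)=0$. The index of [FHK] is

$$
\delta(\alpha,\beta)=-\sigma(\alpha)\sigma(\beta).
$$

We write $\mu$ for a branch of $\sqrt V$ and $z$ for a primitive of $\mu$. A path with no turning point, except possibly at its ends, is a *Stokes line* if $\operatorname{Re}z$ is constant on it. It is *progressive* if $\operatorname{Re}z$ is strictly monotone on it.

Near a turning point $\tau$ of order $k$ there is a holomorphic coordinate $\zeta$ with $z-z(\tau)=\zeta^{(k+2)/2}$. Thus $k+2$ Stokes lines cut a small $\zeta$-disc into $k+2$ *sectors*.

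A contour $C^-\cup C^0\cup C^+\subset\Omega$ is *admissible* if:

- $C^0$ is a Stokes line joining two simple turning points $\alpha$ and $\beta$;
- $C^-$ and $C^+$ are progressive paths from $\alpha$ to $-\infty$ and from $\beta$ to $+\infty$, real outside a compact set;
- each of $C^\pm$ leaves its turning point through the sector that does not border $C^0$.

This is the configuration of [FHK, §2.4], including their hypothesis (H1). In their setting, $\Omega$ is a neighbourhood of the real axis, the contour and the region between them. Remark 1 in Section 5 comments on the last condition.

**Theorem 1** ([FHK, Theorem 2.18]). *Suppose that $\lambda_0\notin\mathbb R$ has an admissible contour. For $\lambda$ near $\lambda_0$ let*

$$
Z(\lambda)=\int_{\alpha(\lambda)}^{\beta(\lambda)}\sqrt{V(x,\lambda)}\,dx,
$$

*the path being close to $C^0$. There are a disc $U$ about $\lambda_0$ and, for all small $\epsilon$, a holomorphic function $m(\cdot,\epsilon)$ on $U$ such that $\lambda\in U$ is an eigenvalue of $\mathfrak D_\epsilon$ if and only if*

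$$
m(\lambda,\epsilon)\,e^{2Z(\lambda)/\epsilon}=1 .
$$

*The disc does not depend on $\epsilon$, and $m=\delta(\alpha,\beta)+O(\epsilon)$ uniformly on $U$.*

We also recover the formula of [FHK] for $m$ as a quotient of Wronskians.

### Earlier work

Bronski [B] computed the spectrum for $A=S=\operatorname{sech}2x$ numerically, and Miller [M] derived the rule formally. The proof in [FHK] uses the exact WKB method of [GG, FLN]. The authors' 2026 review [FHK2] follows the same method, and I know of no other proof of Theorem 1.

The case $S=0$ is treated in [FK, HW] by exact WKB and in [HK] by parabolic cylinder functions. The self-adjoint system is treated in [DMY], again by parabolic cylinder functions.

Several ideas used below are classical. Integrating a Riccati equation around the turning points goes back to Wentzel [W] and Dunham [D]. Avoiding turning points along complex paths goes back to Zwaan [Z]. Writing a quantization condition as a cross-ratio that is approximated by a period is also familiar; see Fedoryuk [F], Gaiotto–Moore–Neitzke [GMN] and Degano–Masoero [DM]. The rigorous eigenvalue arguments of this kind in [F, DM] concern scalar equations and rest on WKB solutions built by Volterra iteration.

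### What is new

The contribution is the proof. We construct no WKB solutions. We evaluate the two Jost solutions at two fixed points, one on each side of $C^0$, and estimate the four values directly.

| In [FHK] | Here |
|---|---|
| Convergence, asymptotics and Wronskians of exact WKB series, quoted from [FLN] | One Riccati estimate, proved in full |
| Six WKB solutions and a connection formula at each turning point | Two Jost solutions and one closed contour |
| Branch cuts and changes of sheet for $(g_-/g_+)^{1/4}$ | The residues of $a'/a-b'/b$ |

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 derives the companion results. Among them, Theorem 3 supplies a side condition that is missing from [FHK, Remark 2.19].

Beyond elementary analysis we use only the following standard fact, which concerns fixed $\epsilon$ and needs only $A\in L^1$ [AKNS].

> For $\lambda\notin\mathbb R$, system (1) has nonzero Jost solutions $L$ and $R$, holomorphic in $\lambda$, with $L\to0$ at $-\infty$ and $R\to0$ at $+\infty$. The number $\lambda$ is an eigenvalue if and only if $L$ and $R$ are proportional.

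Every solution of (1) extends holomorphically to $\Omega$. All points and paths below are chosen at $\lambda=\lambda_0$ and then kept fixed. The disc $U$ is shrunk finitely many times, $\epsilon$ is small, and all error terms are uniform in $U$.

## 2. Three short lemmas

Given a solution $v$ of (1) and a branch $\mu$, put

$$
\theta=\frac a\mu,\qquad f=v_1+\theta v_2,\qquad g=v_1-\theta v_2,\qquad \rho=\frac gf,
$$

$$
\kappa=\frac{\theta'}{2\theta}=\frac14\Big(\frac{a'}a-\frac{b'}b\Big),\qquad \omega=\Big(\frac\mu\epsilon+\kappa\Big)dx .
$$

Changing the sign of $\mu$ interchanges $f$ and $g$.

A piecewise $C^1$ path $x(\xi)$, $0\le\xi\le1$, with a continuous branch $\mu$ on it, is *ascending* if $\operatorname{Re}(\mu\dot x)\ge c$ for some $c>0$. A path that is ascending at $\lambda_0$ is uniformly ascending for $\lambda$ near $\lambda_0$.

**Lemma 1.** *Suppose that $v\ne0$ and that $|g|\le2|f|$ at the start of an ascending path. Then $f$ does not vanish on the path, and*

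$$
|\rho(\xi)|\le|\rho(0)|\,e^{-2c\xi/\epsilon}+O(\epsilon),\qquad
\frac{f(1)}{f(0)}=\exp\Big(\int\omega+O(\epsilon)\Big). \tag{2}
$$

*Proof.* Since $\theta\mu=a$ and $\theta b=\mu$, system (1) gives

$$
f'=\frac\mu\epsilon f+\kappa(f-g),\qquad g'=-\frac\mu\epsilon g-\kappa(f-g).
$$

Hence

$$
\rho'=-\frac{2\mu}\epsilon\rho-\kappa(1-\rho^2),\qquad \frac{f'}f=\frac\mu\epsilon+\kappa-\kappa\rho. \tag{3}
$$

Let $K$ bound $|\kappa\dot x|$. As long as $|\rho|\le3$, variation of constants in the first equation gives

$$
|\rho(\xi)|\le|\rho(0)|e^{-2c\xi/\epsilon}+10K\int_0^\xi e^{-2cy/\epsilon}dy
\le|\rho(0)|e^{-2c\xi/\epsilon}+\frac{5K\epsilon}c .
$$

For small $\epsilon$ this is less than $3$, so by continuity the bound holds on the whole path. Since $f$ and $g$ never vanish together, $f\neq0$. The bound gives $\int\kappa\rho\,dx=O(\epsilon)$, and integrating the second equation of (3) finishes the proof. ∎

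A *spoke* is a compact progressive path from a turning point to an ordinary point $s$, its *tip*. Let $\mu_s$ be the branch on the spoke for which $\operatorname{Re}z$ increases toward $s$.

**Lemma 2.** *Suppose that two spokes, with tips $s$ and $t$, leave $\tau$ through adjacent sectors. Then there is an ascending path $st$ from $s$ to $t$ that starts with the branch $-\mu_s$ and ends with $\mu_t$. Up to a small deformation it follows the spokes, except for a short detour around $\tau$ across the Stokes line between the two sectors.*

*Proof.* A branch of $z-z(\tau)$ maps the two sectors and their common edge conformally onto a disc slit along one vertical radius. Choose its sign so that the first sector goes to the left half.

Take a point close to $\tau$ on each spoke. Join their images by two segments that meet on the other vertical radius. This detour is ascending. On the remaining parts of the spokes, replace short subarcs by chords in the local coordinate $z$. These chords are ascending because $\operatorname{Re}z$ is strictly monotone. ∎

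For a tip $s$ define the linear functionals

$$
v[s]=v_1(s)+\frac{a(s)}{\mu_s(s)}v_2(s),\qquad v[s^*]=v_1(s)-\frac{a(s)}{\mu_s(s)}v_2(s).
$$

Call $v$ *recessive at $s$* if $v\ne0$ and $|v[s]|\le2|v[s^*]|$. Lemmas 1 and 2 combine to give

$$
v\text{ recessive at }s\quad\Longrightarrow\quad v[t]=v[s^*]\exp\Big(\int_{st}\omega+O(\epsilon)\Big)\ne0. \tag{4}
$$

Cut off $C^-$ and $C^+$ at real points $\ell$ and $r$, so that they become spokes.

**Lemma 3.** *If $-\ell$ and $r$ are large enough, then for all $\lambda\in U$ and $\epsilon>0$, $L$ is recessive at $\ell$ and $R$ is recessive at $r$.*

*Proof.* On the real axis, (1) gives

$$
\epsilon\frac d{dx}\operatorname{Re}(v_1\bar v_2)=(\operatorname{Im}\lambda-A)|v_1|^2+(\operatorname{Im}\lambda+A)|v_2|^2. \tag{5}
$$

Consider $L$ with $\operatorname{Im}\lambda>0$. We may assume $|A|<\operatorname{Im}\lambda$ on $(-\infty,\ell]$. Then $\operatorname{Re}(L_1\bar L_2)\ge0$ at $\ell$. So at that point $|L_1-L_2|$ and $|L_2|$ are both at most $N=|L_1+L_2|$.

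As $\ell\to-\infty$ we have $a\to-i\lambda$ and $\mu_\ell\to i\lambda$. We may therefore assume $|a/\mu_\ell+1|\le\frac13$ at $\ell$. Then $|L[\ell]|\le\frac43N$ and $|L[\ell^*]|\ge\frac23N$, as required.

Changing the end, or the sign of $\operatorname{Im}\lambda$, reverses both the sign of $\operatorname{Re}(v_1\bar v_2)$ and the limit of $a/\mu$. The other cases therefore follow in the same way. ∎

## 3. Proof of Theorem 1

**Two points beside $C^0$.** Choose $z$ on $C^0$ with $z(\alpha)=0$ and $z(\beta)=Z_0\in i\mathbb R_+$, and use this branch in $Z$. The other branch only replaces $m$ by $1/m$.

The function $z$ maps $C^0$ bijectively onto $[0,Z_0]$. Its inverse extends to a thin rhombus with vertices $0$, $Z_0$ and $Z_0/2\pm\eta$. This follows from the inverse function theorem along the diagonal, and from $\zeta=(z-z(\tau))^{2/3}$ at the two ends.

Let $p$ and $q$ correspond to $Z_0/2-\eta$ and $Z_0/2+\eta$. The sides of the rhombus give spokes from $\alpha$ and $\beta$ to $p$ and $q$, with $\mu_p=-z'$ and $\mu_q=z'$. There is now one spoke in each sector at $\alpha$, with tips $\ell,p,q$. There is also one in each sector at $\beta$, with tips $r,p,q$.

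```
                  p
               /     \
   ℓ ------- α ------- β ------- r
               \     /
                  q
```

**The contour integral.** By Lemma 3 and (4), the numbers $L[p],L[q],R[p],R[q]$ are nonzero, and

$$
\Phi:=\frac{L[q]\,R[p]}{L[p]\,R[q]}=\exp\Big(\oint_\Gamma\omega+O(\epsilon)\Big),\qquad \Gamma=\ell q-rq+rp-\ell p. \tag{6}
$$

The branches of $\mu$ agree at the four corners of $\Gamma$. The parts along $C^\pm$ are traversed in both directions and cancel. What remains circles $C^0$ once counterclockwise and encloses no turning points other than $\alpha$ and $\beta$.

Collapsing this loop onto a path from $\alpha$ to $\beta$ gives $\oint_\Gamma\mu\,dx=2Z(\lambda)$. The function $\kappa$ has residue $\sigma(\tau)/4$ at a simple turning point $\tau$, so

$$
\exp\oint_\Gamma\kappa\,dx=i^{\sigma(\alpha)+\sigma(\beta)}=\delta(\alpha,\beta).
$$

Hence $m:=\Phi e^{-2Z/\epsilon}$ is holomorphic on $U$ and equals $\delta(\alpha,\beta)+O(\epsilon)$.

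**The eigenvalues are the roots of $\Phi=1$.** The solution

$$
w=R[p]\,L-L[p]\,R
$$

is zero exactly when $\lambda$ is an eigenvalue. It satisfies

$$
w[p]=0,\qquad w[q]=L[p]\,R[q]\,(\Phi-1).
$$

If $w=0$, then $\Phi=1$. If $w\ne0$, then $w$ is recessive at $p$, so (4) on the path $pq$ gives $w[q]\ne0$, and $\Phi\ne1$. This proves Theorem 1. ∎

*The Wronskian formula.* Let $w_s$ be the solution with $w_s(s)=(-a/\mu_s,\,1)$. Then $v[s]=\det(v,w_s)$. Up to constant factors, $w_q$ and $w_p$ have the same initial data as the solutions $\mathbf u_1$ and $\mathbf u_2$ of [FHK] with base points $x_1=q$ and $x_2=p$. Thus $\Phi e^{-2Z/\epsilon}$ is their quotient of Wronskians, with $L$ and $R$ as the decaying solutions $\mathbf u_0^\alpha$ and $\mathbf u_0^\beta$.

## 4. The companion results

### 4.1. Bifurcation points

Suppose now that $C^0$ consists of two Stokes lines, from $\alpha$ to $\gamma$ and from $\gamma$ to $\beta$, where $\gamma$ is a third simple turning point. Keep the other hypotheses.

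The two lines bound one sector at $\gamma$. Along that side of $C^0$, take the branch $z$ whose real part increases toward $C^0$. Continue it in $\lambda$, and put $Z_\alpha=z(\gamma)-z(\alpha)$ and $Z_\beta=z(\gamma)-z(\beta)$.

**Theorem 2** ([FHK, Theorem 2.20]). *On a fixed disc $U$ about $\lambda_0$ there are holomorphic functions $m_\alpha=\delta(\alpha,\gamma)+O(\epsilon)$ and $m_\beta=\delta(\beta,\gamma)+O(\epsilon)$ such that $\lambda\in U$ is an eigenvalue if and only if*

$$
m_\alpha e^{2Z_\alpha/\epsilon}+m_\beta e^{2Z_\beta/\epsilon}=1.
$$

*Proof.* The map $z$ opens the sector at $\gamma$ to a straight angle, so it sends $C^0$ bijectively onto a vertical segment. As before, its inverse extends to a thin triangle on the left of that segment. The apex gives a point $p$ with spokes from $\alpha,\gamma,\beta$, and $\mu_p=-z'$.

On the other side of $C^0$, choose in the same way a point $q_1$ with spokes from $\alpha,\gamma$ and a point $q_2$ with spokes from $\gamma,\beta$. The triples of tips

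$$
(p,\ell,q_1)\text{ at }\alpha,\qquad(p,q_1,q_2)\text{ at }\gamma,\qquad(p,q_2,r)\text{ at }\beta
$$

all have the same cyclic orientation.

Let $P$ be the solution with $P[p]=0$ and $P[p^*]=1$. Suppose that $p,s,t$ are the three tips at $\tau$ and that $v$ is recessive at $s$. The path $\Lambda=-sp+st-pt$ starts at $p$ with the branch $\mu_p$, circles $\tau$ once, and returns to $p$. Therefore $\int_\Lambda\mu\,dx=2\int_p^\tau\mu_p\,dx$, and (4) gives

$$
\frac{v[t]}{v[p]\,P[t]}=\exp\Big(\int_\Lambda\omega+O(\epsilon)\Big)=\pm i\sigma(\tau)\,e^{2(z(p)-z(\tau))/\epsilon}\,(1+O(\epsilon)). \tag{7}
$$

The sign is $+$ exactly when $(p,s,t)$ is counterclockwise.

Let $Q\ne0$ be a solution with $Q[q_1]=0$. By (4) we may normalize $L[p]=Q[p]=R[p]=1$. Then $L-Q$ and $Q-R$ are multiples of $P$. Evaluating them at $q_1$ and $q_2$ respectively gives $L-R=(T_\alpha+T_\gamma+T_\beta)P$, where

$$
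T_\alpha=\frac{L[q_1]}{P[q_1]},\qquad T_\gamma=\frac{Q[q_2]}{P[q_2]},\qquad T_\beta=-\frac{R[q_2]}{P[q_2]}.
$$

Each $T_\tau$ is given by the right side of (7), with the same sign for all three. Finally, $\lambda$ is an eigenvalue if and only if $L=R$, that is, $-T_\alpha/T_\gamma-T_\beta/T_\gamma=1$. This is the stated equation. ∎

### 4.2. Endpoints

The definitions and (3) give

$$
v_1v_2=\frac{f^2}{4\theta}(1-\rho^2),\qquad \Big(\log\frac{f^2}\theta\Big)'=\frac{2\mu}\epsilon-2\kappa\rho. \tag{8}
$$

Suppose that $C^0$ is a single point $x_0$, at which one of $a,b$ has a double zero and the other does not vanish. Suppose that $C^-$ and $C^+$ leave $x_0$ through opposite sectors.

Take the branch $\mu$ for which $\operatorname{Re}z$ increases along $C^\pm$ toward $x_0$. Put $Z(\lambda)=\frac12\oint\mu\,dx$, integrated counterclockwise over a small fixed circle about $x_0$.

**Theorem 3.** *On a fixed disc $U$ about $\lambda_0$ there is a holomorphic function $m=-1+O(\epsilon)$ such that $\lambda\in U$ is an eigenvalue if and only if*

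$$
m\,e^{2Z/\epsilon}=1\quad\text{and}\quad\operatorname{Im}Z(\lambda)>0.
$$

*Proof.* Take short spokes in the other two sectors, with tips $p$ and $q$ labelled so that $(\ell,q,r,p)$ is counterclockwise. Formula (6) still holds, and $\kappa$ has total residue $\pm\frac12$. Hence $\Phi=me^{2Z/\epsilon}$ with $m=-1+O(\epsilon)$. Every eigenvalue satisfies $\Phi=1$.

Suppose that $\Phi=1$. Then $2Z/(\pi i\epsilon)=n+O(\epsilon)$ for an odd integer $n$, and $\operatorname{Im}Z$ has the sign of $n$. Let $\Gamma_0$ be the simple loop formed by the four detours in $\Gamma$.

If $\lambda$ is an eigenvalue, then $L$ is recessive at both $\ell$ and $r$. By (2), its ratio $\rho$ is $O(\epsilon)$ on $\Gamma_0$. By (8) and the argument principle, $L_1L_2$ has exactly $n$ zeros inside $\Gamma_0$. Since $n$ is odd, $n>0$.

If $\lambda$ is not an eigenvalue, the solution $w$ of Section 3 is nonzero and $w[p]=w[q]=0$. Reverse the four paths of $\Gamma$ and replace $\mu$ by $-\mu$. They are then ascending from $p$ or $q$. The same count shows that $w_1w_2$ has exactly $-n$ zeros inside $\Gamma_0$, so $n<0$. ∎

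The condition $\operatorname{Im}Z>0$ cannot be omitted. Take $S=0$, $A=\operatorname{sech}x$ and $\lambda_0=i$, so that $Z=i\pi(1+i\lambda)$. For any holomorphic $m=-1+O(\epsilon)$, Rouché's theorem gives a root $\lambda=i(1+\epsilon/2)+O(\epsilon^2)$ of $me^{2Z/\epsilon}=1$. But (5) excludes eigenvalues with $\operatorname{Im}\lambda>1$.

### 4.3. Norming constants

Return to Theorem 1, and let $\mu$ be the branch on $\Gamma$. The normalization used in [FHK] gives

$$
L_1L_2=-i\,e^{\frac2\epsilon\int_\alpha^x\mu}\,(1+O(\epsilon)),\qquad R_1R_2=i\,e^{\frac2\epsilon\int_\beta^x\mu}\,(1+O(\epsilon))
$$

at fixed interior points of the spokes to $\ell$ and $r$, respectively. By (2) and (8), these relations persist along $\ell q$ and $rq$.

At an eigenvalue write $R=\nu L$. Comparing the two relations at $q$ gives

$$
\nu^2=-e^{-2Z/\epsilon}(1+O(\epsilon))=-\delta(\alpha,\beta)+O(\epsilon).
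$$

When $\delta=-1$, the case considered in [FHK, Corollary 4.1], this is their result $\nu=\pm1+O(\epsilon)$.

## 5. Remarks on scope

**1. The sector condition.** Definition 2.7 of [FHK] does not spell out our third admissibility condition. Their §2.4 imposes it by placing the decaying solutions in the two outer sectors.

The theorem is false without it. Take $S=0$, $A=\operatorname{sech}x$ and $\lambda_0=2i$. The turning points $\pm i\pi/3$ are joined by a Stokes line. The points $p,q$ of Section 3 are real, and their spokes continue along $\mathbb R$ to progressive paths. Yet by (5) there is no eigenvalue near $2i$.

**2. The example $A=S=\operatorname{sech}2x$.** In [FHK] the Stokes geometry of this example is taken from Miller's numerics, and we do not prove it here. Given that geometry, the quantization conditions of their §2.6 are cases of Theorems 1 and 2.

Their theorem on eigenvalues near zero (§3.6) is stated near a fixed $\lambda_0$ with $\operatorname{Im}\lambda_0>0$. It is proved there, by Olver's Bessel-function theory, for two zeros of $g_-$ joined by a Stokes line. This is the case $\delta=-1$ of Theorem 1, which applies however small the fixed number $\operatorname{Im}\lambda_0$ is. We claim no uniformity as $\lambda_0\to0$.
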